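# A holomorphic volume form for the canonical Kähler metrics of Aazami and Maschler

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aazami and Maschler showed that certain Lorentzian 4-manifolds carry Kähler metrics of zero Ricci determinant, and determined when a conformally related metric has constant scalar curvature. We give a short proof that computes no covariant derivatives. The Lorentzian data provide an explicit holomorphic volume form, and the Ricci form can be read off from it. The same identity yields both of their Kähler–Einstein theorems, with a correction to one of them in the Ricci-flat case.

## 1. The theorem

Let $(M,g)$ be an oriented semi-Riemannian 4-manifold with pointwise independent vector fields $k,t$. Put $\mathcal V=\operatorname{span}(k,t)$, and suppose that $g$ is positive definite on $\mathcal H=\mathcal V^\perp$. For a local oriented orthonormal frame $x,y$ of $\mathcal H$, define an almost complex structure $J$ and the *twist* $\iota$ by
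$$Jk=t,\qquad Jx=y,\qquad \iota=g(k,[x,y]).$$
A field $X\in\{k,t\}$ is *shear-free* if
$$g([X,y],y)=g([X,x],x),\qquad g([X,y],x)=-g([X,x],y).$$

We assume the following, where $a,b,\alpha,\beta$ are constants.

* **(H1)** $t=\nabla\tau$ for a function $\tau$, and $g(k,k)=0$, $g(k,t)=a$, $g(t,t)=b$.
* **(H2)** The fields $k,t$ commute and are shear-free, and their brackets with sections of $\mathcal H$ lie in $\mathcal H$.
* **(H3)** Near each point, $x,y$ can be chosen so that $[k,x]=\alpha y$, $[t,x]=\beta y$, and $[x,y]$ lies in $\mathcal V$.

These conditions are all among the hypotheses of [1, Theorem 1]. The other hypotheses there, for instance that $k$ is geodesic or Killing and that $\nabla\iota$ lies in $\mathcal H$, need not be assumed.

Since $g|_{\mathcal V}$ is nondegenerate, $a\neq0$. We always use a frame as in (H3), and set
$$A=\frac{a^2+b^2}{2a^2},\qquad B=\frac{\alpha b-\beta a}{a^2},\qquad c=\frac{(x^2+y^2)\log|\iota|}{\iota}.$$
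Here $x,y$ act as derivations, so $c$ is a function on $\{\iota\ne0\}$. Let $\theta=g(k,\cdot)$. For a smooth function $f=f(\tau)$, the *induced metric* is
$$g_f=-d(f\theta)(J\cdot,\cdot)\qquad\text{on}\qquad U_f=\{f'>0,\ f\iota<0\}.$$
A Kähler metric is *central* if the determinant of its Ricci endomorphism, called its central curvature, is constant.

**Theorem 1** ([1, Theorem 1]). *Assume (H1)–(H3), and let $g_K$ be the metric induced by $f=e^\tau$ on $\{\iota<0\}$.*

1. *The metric $g_K$ is Kähler. Its Ricci endomorphism is $0$ on $\mathcal V$ and $(c/2+B-2A)e^{-\tau}$ on $\mathcal H$. In particular, $g_K$ is central with zero central curvature.*
2. *The metric $\tilde g=e^{-\tau}g_K$ has scalar curvature $c+2B-A$. This is constant precisely when $(x^2+y^2)\log|\iota|$ is a constant multiple of $\iota$.*
3. *If $\iota$ is constant, then $\tilde g$ is locally isometric to a left-invariant metric on a Lie group.*

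### Previous work

The induced metrics were introduced in [2], which also computes their Ricci curvature under additional assumptions. The only complete proof of Theorem 1 that I know is the original one. It determines all sixteen covariant derivatives of the frame, assembles four complex connection forms, and evaluates the Ricci form component by component. It then returns to the connection to compute a Laplacian, treating constant and nonconstant twist in turn. For warped products [1, Theorem 3], the connection and Ricci computations are carried out again.

Maschler and Ream [8, §§3–4] later gave a compact Ricci formula for a related frame ansatz, which Jeffres and Maschler [7] applied to central metrics. That formula is also obtained by first finding the Levi-Civita connection.

Computing Ricci curvature from a volume form is classical. It is the usual method for Calabi's ansatz [4, 6] and its Sasakian version [5], and I take the idea from there. To quote those formulas here, one would first have to construct a local quotient surface, identify $g_f$ with the ansatz over it, and compute the Gauss curvature of the quotient from $\iota,\alpha,\beta$.

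### What is new

The contribution is the proof. In the coframe dual to $k,t,x,y$, the form
$$\Omega=e^{m\tau}(\hat k+i\hat t)\wedge(\hat x+i\hat y),\qquad m=i\,\frac{\alpha+i\beta}{a+ib},\tag{1}$$
is closed. This one observation proves that $J$ is integrable and gives the Ricci form for every $f$ and every twist. No connection, quotient or case distinction is needed, and no result of [1] or [2] is used. Sections 2 and 3 contain the whole proof of Theorem 1.

Section 4 deduces the other two theorems of [1]. The warped-product theorem follows by a change of variable, with no second curvature computation.

### Standard facts used

Write $d^cu=-du\circ J$, so that $dd^c=2i\partial\bar\partial$. Consider a Kähler surface with Kähler form $\omega$ and Ricci form $\rho=\operatorname{Ric}(J\cdot,\cdot)$. We use three textbook formulas [3, Chapters 1–2].

* **(F1)** If $\Omega$ is a nowhere zero holomorphic 2-form, then
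$$\rho=-\tfrac12\,dd^c\log\frac{\omega^2}{\Omega\wedge\bar\Omega}.$$
This is the formula $\rho=-i\partial\bar\partial\log\det(g_{j\bar l})$, because locally $\Omega=h\,dz^1\wedge dz^2$ with $\log|h|^2$ pluriharmonic.
* **(F2)** $\operatorname{Scal}=2\operatorname{tr}\rho$ and $\Delta u=\operatorname{tr}dd^cu$. Here $\Delta=\operatorname{div}\operatorname{grad}$, and $\operatorname{tr}\psi=\psi(e_1,Je_1)+\psi(e_2,Je_2)$ for an orthonormal frame $e_1,Je_1,e_2,Je_2$.
* **(F3)** Multiplying a 4-dimensional metric by $u^2$, with $u>0$, gives scalar curvature $u^{-3}(u\operatorname{Scal}-6\Delta u)$.

We also use the Newlander–Nirenberg theorem, and Lie's theorem that a frame with constant structure functions is locally a left-invariant frame on a Lie group.

## 2. The Ricci form

**Proposition.** *Under (H1)–(H3), $g_f$ is a Kähler metric on $U_f$, with Kähler form $\omega=d(f\theta)$ and Ricci form*
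$$\rho=\Big(B+\frac c2\Big)\,d\theta-A\,d\Big(\frac{(f^2)''}{(f^2)'}\,\theta\Big).\tag{2}$$

*Proof.* **Step 1: the structure equations.** By (H2) and (H3), $[k,y]=-\alpha x$ and $[t,y]=-\beta x$. By (H1),
$$\theta=a\hat t,\qquad d\tau=a\hat k+b\hat t.$$
Put $\varphi=\hat k+i\hat t$, $\zeta=\hat x+i\hat y$ and $\sigma=\hat x\wedge\hat y$. The forms $\varphi,\zeta$ span the $(1,0)$-forms.

For a coframe form $\xi$ and frame fields $X,Y$, we have $d\xi(X,Y)=-\xi([X,Y])$. Only $[x,y]$ can have a $\mathcal V$-component, so $d\varphi$ is a multiple of $\sigma$. The same rule gives
$$d\theta=-\iota\sigma,\qquad d\zeta=-i(\alpha\hat k+\beta\hat t)\wedge\zeta.\tag{3}$$
The second equation implies $d\sigma=0$. The first then implies $d\iota\wedge\sigma=0$, that is, $k\iota=t\iota=0$. Moreover,
$$\omega=a^2f'\,\hat k\wedge\hat t-f\iota\,\sigma,\qquad g_f=a^2f'(\hat k^2+\hat t^2)-f\iota\,(\hat x^2+\hat y^2).\tag{4}$$
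So on $U_f$ the metric $g_f$ is positive definite and $J$-invariant, with closed fundamental form $\omega$.

**Step 2: the form $\Omega=e^{m\tau}\varphi\wedge\zeta$ is holomorphic.** Since $d\varphi\wedge\zeta=0$, equation (3) gives
$$d\Omega=\mu\wedge\Omega,\qquad \mu=m\,d\tau-i(\alpha\hat k+\beta\hat t).$$
The form $\mu$ vanishes on $x$ and $y$, and the choice of $m$ in (1) gives
$$\mu(k+it)=m(a+ib)-i(\alpha+i\beta)=0.$$
Hence $\mu$ is a multiple of $\varphi$, and $d\Omega=0$.

The kernel of a closed form is involutive, and the kernel of $\Omega$ is $T^{0,1}M$. Thus $J$ is integrable, $g_f$ is Kähler, and the closed $(2,0)$-form $\Omega$ is holomorphic.

As $2\operatorname{Re}m=B/A$, we have $\Omega\wedge\bar\Omega=4e^{B\tau/A}\,\hat k\wedge\hat t\wedge\sigma$. Comparison with (4) gives
$$\log\frac{\omega^2}{\Omega\wedge\bar\Omega}=\Big(\log|ff'|-\frac BA\,\tau\Big)+\log|\iota|+\text{const}.\tag{5}$$

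**Step 3: apply $dd^c$.** We have $d^c\tau=-b\hat k+a\hat t=2A\theta-(b/a)\,d\tau$. So for any function $h(\tau)$,
$$dd^ch=2A\,d(h'\theta).\tag{6}$$

Next let $v=\log|\iota|$. Since $kv=tv=0$, the $(1,0)$-form $dv+i\,d^cv$ is a multiple of $\zeta$. As $d\zeta\wedge\zeta=0$, it follows that $dd^cv\wedge\zeta=0$. Being real, $dd^cv$ is therefore a multiple of $\sigma$. The form $d^cv=(xv)\hat y-(yv)\hat x$ vanishes on $[x,y]$, so $dd^cv(x,y)=x^2v+y^2v=c\iota$. Hence
$$dd^c\log|\iota|=-c\,d\theta.\tag{7}$$
In particular, $c$ does not depend on the frame. Applying $-\tfrac12dd^c$ to (5) and using (F1), (6) and (7) gives (2). ∎

## 3. Proof of Theorem 1

For $f=e^\tau$, the Proposition reads
$$\omega=e^\tau d\tau\wedge\theta+e^\tau d\theta,\qquad \rho=\Big(\frac c2+B-2A\Big)d\theta.$$
By (4), the two summands of $\omega$ are the area forms of the orthogonal planes $\mathcal V$ and $\mathcal H$. This proves part 1.

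Put $u=e^{-\tau/2}$, so that $\tilde g=u^2g_K$ and $\operatorname{tr}(d\tau\wedge\theta)=\operatorname{tr}d\theta=u^2$. By (F2) and (6),
$$\operatorname{Scal}(g_K)=(c+2B-4A)\,u^2,\qquad \Delta u=-Au\operatorname{tr}\big(d\theta-\tfrac12\,d\tau\wedge\theta\big)=-\tfrac12Au^3.$$
Now (F3) gives $\operatorname{Scal}(\tilde g)=c+2B-A$, which is part 2.

Finally, $\theta([x,y])=\iota$ and $d\tau([x,y])=0$, so $[x,y]=(\iota/a^2)(at-bk)$. If $\iota$ is constant, the frame $k,t,x,y$ therefore has constant structure functions. By (4), $\tilde g$ has constant coefficients in this frame. Part 3 follows from Lie's theorem. ∎

## 4. The Kähler–Einstein theorems

The next statement is [1, Theorem 2] together with its converse.

**Theorem 2.** *Assume (H1)–(H3), and let $\lambda\in\mathbb R$. On an open subset of $U_f$, we have $\operatorname{Ric}(g_f)=\lambda g_f$ if and only if $c$ is locally constant and*
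$$A\,\frac{(f^2)''}{(f^2)'}-B-\frac c2=-\lambda f.\tag{8}$$

*Proof.* Put $P=A(f^2)''/(f^2)'+\lambda f$, a function of $\tau$. By (2),
$$\rho-\lambda\omega=\Big(B+\frac c2\Big)d\theta-d(P\theta)=\Big(P-B-\frac c2\Big)\iota\,\sigma-a^2P'\,\hat k\wedge\hat t.$$
This vanishes exactly when $P=B+c/2$ and $dP=0$. ∎

For the warped-product theorem, let $(N,\bar g)$ be a Riemannian 3-manifold with a unit vector field $\bar k$. Suppose that near each point there is an orthonormal frame $\bar k,\bar x,\bar y$ with
$$[\bar k,\bar x]=\alpha\bar y,\qquad[\bar k,\bar y]=-\alpha\bar x,\qquad[\bar x,\bar y]=\bar\iota\,\bar k,$$
where $\alpha$ is a fixed constant and $\bar\iota<0$. For a positive function $w(\tau)$, equip $N\times\mathbb R$ with
$$g=-d\tau^2+w^2\bar g,\qquad k=\bar k/w+\partial_\tau,\qquad t=-\partial_\tau,$$
oriented so that $J\bar x=\bar y$. Define $g_f$ by the same formula as before, and suppose that $I=\{f>0,\ (fw)'>0\}\subset\mathbb R$ is nonempty.

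**Theorem 3.** *The metric $g_f$ is Kähler on $N\times I$. It is Einstein with constant $\lambda$ if and only if there is a constant $c$ such that*
$$(\bar x^2+\bar y^2)\log|\bar\iota|=c\,\bar\iota\quad\text{on }N$$
*and*
$$\frac{(fw)''}{(fw)'}+2\frac{w'}w+\frac{f'}f+\frac\alpha w=\frac c{2w}-\lambda f\quad\text{on }I.\tag{9}$$

*Proof.* Introduce the conformal time $s$ by $ds=d\tau/w$, and set
$$g_0=w^{-2}g=-ds^2+\bar g,\qquad k_0=wk=\bar k+\partial_s,\qquad t_0=wt=-\partial_s.$$
These data define the same $J$. With the function $s$ and the frame $\bar x,\bar y$, they satisfy (H1)–(H3) with $a=1$, $b=-1$, $\beta=0$ and twist $\bar\iota$. So $A=1$ and $B=-\alpha$.

Put $F=fw$. Then $f\,g(k,\cdot)=F\,g_0(k_0,\cdot)$, so $g_f$ is the metric induced by $F$ from the new data, and $U_F=N\times I$. Since $d/ds=w\,d/d\tau$, equation (8) becomes
$$w\,\big(\log(wFF')\big)'+\alpha-\frac c2=-\lambda F.$$
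This is (9) multiplied by $w$. Here $c$ is a function on $N$ and all other terms depend only on $\tau$, so the equation forces $c$ to be constant. Now apply Theorem 2. ∎

**A correction.** In [1, Theorem 3], the constant $c$ is written as $-2\lambda C$. For $\lambda\neq0$, that statement is equivalent to Theorem 3. For $\lambda=0$ it requires $c=0$, and the resulting condition is sufficient but not necessary.

To see this, take $N=\mathbb R^3$ with coordinates $p,q,z$ and the orthonormal frame
$$\bar k=\partial_z,\qquad\bar x=\partial_p,\qquad\bar y=\partial_q-(\tanh p)\,\partial_z.$$
The field $\bar k$ is a unit Killing field, hence geodesic and shear-free, as [1] requires. We have $\alpha=0$, $\bar\iota=-\operatorname{sech}^2p$ and $c=2$. For any $w$, take $f=e^{s/2}/w$. Then $F^2=e^s$, so (8) holds in the variable $s$ with $\lambda=0$. Thus $g_f$ is Ricci-flat on $N\times\mathbb R$, although $c\ne0$.

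## 5. A complement

The discussion following [1, Theorem 1] adds two remarks: $g_K$ is flat if it is Ricci-flat, and its connection is locally left-invariant if $\iota$ is constant. Both can also be seen without computing the connection.

By Step 1, the flows of $k$ and $t$ preserve $\tilde g$. So $E=ak+bt$ satisfies $\mathcal L_Eg_K=(a^2+b^2)g_K$, while $g_K(E,\cdot)=a^2\,d(e^\tau)$ is closed. Hence $\nabla^{g_K}E=\tfrac12(a^2+b^2)\operatorname{Id}$. The curvature tensor therefore annihilates $E$ and $JE$, which span $\mathcal V$. Its only remaining component is the sectional curvature of $\mathcal H$, and this vanishes if $g_K$ is Ricci-flat.

If $\iota$ is constant, local left translations preserve $\tilde g$ and $d\tau=a\hat k+b\hat t$. They thus multiply $g_K=e^\tau\tilde g$ by constants, and so preserve its connection.
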